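\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Frankl's Conjecture for subgroup lattices, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdollahi, Woodroofe and Zaimi used the Classification of Finite Simple
Groups to show that every nontrivial finite group has an element of
prime-power order lying in at most half of its subgroups. We show, without
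the Classification, that such an element exists for every prime $p$ dividing
the group order. Unless the Sylow $p$-subgroup is normal and cyclic, one half
can be replaced by $2/(p+3)$, which is best possible for every $p$. The main
step is that \emph{every} $p$-element outside the Fitting subgroup lies in at
most $1/(p+1)$ of the subgroups. By contrast, an element outside the Frattini
subgroup can lie in almost all of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frankl's Conjecture}

Throughout, groups and lattices are finite. In its lattice form, the
union-closed sets conjecture reads as follows.

\begin{conjecture}[Frankl]
Every lattice $L$ with more than one element has a join-irreducible $a$ such
that $|[a,\hat{1}]|\leq\frac{1}{2}|L|$.
\end{conjecture}

The survey \cite{BS} covers the history of the problem. Known cases include
relatively complemented lattices \cite{Poonen} and lower semimodular lattices
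\cite{Reinhold}. Gilmer \cite{Gilmer} proved the statement for all lattices
with a constant less than $1$ in place of $\frac12$, and recent refinements of
his method bring the constant to about $0.6172$ \cite{CS,Jiang}.

\subsection{Subgroup lattices}

Let $L(G)$ be the lattice of subgroups of a group $G$. Its join-irreducibles
are the nontrivial cyclic subgroups of prime-power order. Define the
\emph{density} of $x\in G$ to be the proportion of subgroups that contain it:
\[
\delta(x)=\frac{|[\langle x\rangle,G]|}{|L(G)|}.
\]
Abdollahi, Woodroofe and Zaimi \cite{AWZ} proved Frankl's Conjecture for
$L(G)$: if $G\neq1$, then $\delta(x)\leq\frac12$ for some $x$ of prime-power
order. Their element comes from a generating pair of a simple quotient of $G$,
supplied by a theorem of King \cite{King}. Thus the proof rests on the
Classification of Finite Simple Groups, and does not let one choose the prime.
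We know of no later improvement of their theorem.

Our main theorem allows any prime and gives better constants. Nothing in this
paper depends on the Classification.

\begin{thm}\label{thm:Main}
Let $p$ be a prime dividing $|G|$, and let $P$ be a Sylow $p$-subgroup of $G$.
Then $G$ has a $p$-element $x$ with
\[
\delta(x)\leq
\begin{cases}
1/(p+1) & \text{if $P$ is not normal,}\\
2/(p+3) & \text{if $P$ is normal and not cyclic,}\\
1/(n+1) & \text{if $P$ is normal and cyclic of order $p^{n}$.}
\end{cases}
\]
In particular, $\delta(x)\leq\frac12$ in every case.
\end{thm}

The second and third bounds are best possible for all $p$ and $n$, as
$\ZZ_p^2$ and $\ZZ_{p^n}$ show. The first is best possible for $p=2$, as $S_3$
shows. For odd $p$ we do not know the optimal constant in the first case, but
there is little room: if $2p+1$ is prime, then elements of order $p$ in the
nonabelian group of order $p(2p+1)$ have density $1/(p+2)$.

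Apart from two families of abelian groups, the correct constant in the theorem
of \cite{AWZ} turns out to be $\frac13$.

\begin{cor}\label{cor:Third}
Let $G\neq1$. The least density of an element of prime-power order in $G$ is
\begin{enumerate}
\item equal to $\frac12$, if $G\cong\ZZ_n$ with $n$ squarefree;
\item equal to $\frac25$, if $G\cong\ZZ_2\times\ZZ_n$ with $n$ even and squarefree;
\item at most $\frac13$, for all other groups.
\end{enumerate}
\end{cor}

The value $\frac13$ occurs for $S_3$, $Q_8$, $\ZZ_3^2$ and $\ZZ_{p^2}$.

\subsection{The Fitting subgroup and elements of large density}

The first case of Theorem~\ref{thm:Main} comes from a statement about
individual elements. As usual, $O_p(G)$ is the largest normal $p$-subgroup of
$G$, while $F(G)$ and $\Phi(G)$ are the Fitting and Frattini subgroups.

\begin{thm}[Main Technical Theorem]\label{thm:Tech}
If $x$ is a $p$-element of $G$ with $x\notin O_p(G)$, then
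$\delta(x)\leq1/(p+1)$.
\end{thm}

An element outside $F(G)$ has a power of prime-power order that is also
outside $F(G)$. Hence:

\begin{cor}\label{cor:Fitting}
Every element that lies in more than one third of the subgroups of $G$ belongs
to $F(G)$.
\end{cor}

The closest relative of Theorem~\ref{thm:Tech} that we know is due to Gheri
\cite{Gheri}. He showed, in the language of subnormalizers, that such an $x$
lies in at most $1/(p+1)$ of the \emph{Sylow $p$-subgroups}. Like his proof,
ours begins with a minimal subgroup in which $\langle x\rangle$ is not
subnormal.

Some hypothesis on $x$ is needed, since the involution of $Q_8$ has density
$\frac56$. That example might suggest that elements of density greater than
$\frac12$ always lie in $\Phi(G)$. This is far from true.

\begin{thm}\label{thm:Example}
For every $\varepsilon>0$ there is a group $G$ with $\Phi(G)=1$ that has an
element $x$ of prime order with $\delta(x)>1-\varepsilon$.
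\end{thm}

\subsection{The Averaged Frankl's Condition}

It is asked in \cite{AWZ} whether $L(G)$ always satisfies the \emph{Averaged
Frankl's Condition}, that is, whether the mean of $|[X,G]|$ over the
join-irreducibles $X$ is at most $\frac12|L(G)|$. We prove this, for each prime
separately, when each $X$ is weighted by its number of generators.

\begin{thm}\label{thm:Average}
If $p$ divides $|G|$, then the mean of $\delta(x)$ over the nonidentity
$p$-elements $x$ of $G$ is at most $\frac12$.
\end{thm}

The proof is short and does not use Theorem~\ref{thm:Tech}, so it gives a quick
elementary route to the theorem of \cite{AWZ}. When $G$ has squarefree exponent,
the weights are constant for each prime. Together with
Corollary~\ref{cor:Fitting}, this gives:

\begin{cor}
If $G\neq1$ has trivial Fitting subgroup or squarefree exponent, then $L(G)$
satisfies the Averaged Frankl's Condition.
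\end{cor}

This includes the complemented groups, for which the condition was verified in
\cite{AWZ}. We do not settle the unweighted condition for all groups. Nor do we
settle the other problem raised in \cite{AWZ}, that of Frankl's Conjecture for
arbitrary intervals $[H,G]$.

\subsection{Organization}

Section~\ref{sec:Counting} sets up the counting and proves
Theorem~\ref{thm:Average}. It also derives Theorem~\ref{thm:Main} and
Corollary~\ref{cor:Third} from Theorem~\ref{thm:Tech}, which is proved in
Section~\ref{sec:Tech}. The groups of Theorem~\ref{thm:Example} are constructed
in Section~\ref{sec:Example}.

\section{Supplements, Sylow subgroups, and densities}\label{sec:Counting}

We use standard facts about Sylow subgroups, coprime action and the Frattini
subgroup without comment; see \cite{Isaacs}.

\subsection{Counting supplements}

For an element $x$ of a group $K$, let $s(K,x)$ be the number of proper
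subgroups $H<K$ with $\langle H,x\rangle=K$. Sorting the subgroups $H$ of $G$
according to $\langle H,x\rangle$ gives
\begin{equation}\label{eq:Count}
|L(G)|=\sum_{K\in[\langle x\rangle,G]}\bigl(1+s(K,x)\bigr).
\end{equation}
This is a counting form of the injections in \cite{Poonen,Reinhold,AWZ}, which
are likewise inverted by taking a join. Notice that $s(K,x)\geq1$ if and only if
$x\notin\Phi(K)$, and that $s(K,x)$ depends only on the coset $x\Phi(K)$. Taking
preimages shows that $s(K,x)\geq s(K/N,xN)$ for every normal subgroup $N$ of $K$.

We need two sources of supplements. The first is a classical fact, going back
to Gasch\"utz \cite{Gaschutz}.

\begin{lem}\label{lem:Nonnormal}
If $x\in K\setminus F(K)$, then some non-normal maximal subgroup of $K$ does not
contain $x$.
\end{lem}

\begin{proof}
Let $I$ be the intersection of the non-normal maximal subgroups (with $I=K$ if
there are none). It suffices to show that each Sylow subgroup $Q$ of $I$ is
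normal in $K$. Suppose that $N_K(Q)$ lies in a maximal subgroup $M$. The
Frattini argument gives $K=IN_K(Q)$, so $I\not\leq M$ and $M$ is normal. But
then the Frattini argument gives $K=(I\cap M)N_K(Q)\leq M$, which is absurd.
\end{proof}

\begin{lem}\label{lem:Module}
Let $R$ be a $p'$-group and $U$ an $\FF_pR$-module of dimension at least $2$.
Then the mean of $s(U\rtimes R,v)$ over the nonzero $v\in U$ is at least $p$.
\end{lem}

\begin{proof}
The module $U$ is completely reducible. Write $U=C\oplus N$, where $C=C_U(R)$
and $N=[U,R]$. If $v$ has a nonzero component in $N$, choose a maximal submodule
$W\geq C$ with $v\notin W$. Then $WR$ is a non-normal maximal subgroup. It has
$|U:W|\geq p$ conjugates, none of which contains $v$. If $v$ has a nonzero
component in $C$, then $p^{\dim C-1}$ hyperplanes $W$ of $U$ contain $N$ but not
$v$. Each gives a normal maximal subgroup $WR$ that does not contain $v$.

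So $s(U\rtimes R,v)\geq p$ unless $\dim C=1$ and $v\in C$. When $\dim C=1$, each
of these $p-1$ exceptional vectors falls short of $p$ by at most $p-1$. In this
case $N\neq0$, so at least $(p-1)^2$ vectors have both components nonzero. Each
of those has $s(U\rtimes R,v)\geq p+1$, which makes up the deficit.
\end{proof}

We also record that if $K$ has a normal cyclic Sylow subgroup $\langle x\rangle$
of order $p^n$, then
\begin{equation}\label{eq:Cyclic}
s(K,x)\geq n.
\end{equation}
Indeed, $\langle x\rangle$ has a complement $R$, and we may take $H=QR$ for any
$Q<\langle x\rangle$.

\subsection{Proof of Theorem~\ref{thm:Average}}

Write $K_p^{\#}$ for the set of nonidentity $p$-elements of $K$. Summing
\eqref{eq:Count} over $x\in G_p^{\#}$, we see that it is enough to prove
\begin{equation}\label{eq:Local}
\sum_{x\in K_p^{\#}}\bigl(s(K,x)-1\bigr)\geq0
\end{equation}
for every group $K$.

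Let $Q$ be the Sylow $p$-subgroup of the nilpotent group $\Phi(K)$. The negative
terms in \eqref{eq:Local} come from the nonidentity elements of $Q$, and add up
to $1-|Q|$. So assume that $Q\neq1$. It suffices to find one $p$-element $x$
with $s(K,x)\geq2$, for then the coset $xQ$ supplies $|Q|$ positive terms.

Let $P$ be a Sylow $p$-subgroup of $K$. If $P$ is not normal, take
$x\in P\setminus F(K)$ and a subgroup $M$ as in Lemma~\ref{lem:Nonnormal}. Then
$M$ and $M^x$ are distinct maximal subgroups not containing $x$. If $P$ is normal
and not cyclic, apply Lemma~\ref{lem:Module} to $K/\Phi(P)$. If $P$ is normal and
cyclic, then $|P|\geq p^2$, since otherwise $P=Q$ would be a complemented
subgroup of $\Phi(K)$. Now \eqref{eq:Cyclic} applies. \qed

\subsection{Proof of Theorem~\ref{thm:Main}}\label{sub:Main}

If $P$ is not normal, apply Theorem~\ref{thm:Tech} to any element of
$P\setminus O_p(G)$. If $P=\langle x\rangle$ is normal, combine \eqref{eq:Count}
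with \eqref{eq:Cyclic}.

Suppose now that $P$ is normal and that $P/\Phi(P)$ has dimension $d\geq2$. For
$K\leq G$, let $U(K)$ be the image of $K\cap P$ in $P/\Phi(P)$, and call its
dimension the \emph{level} of $K$. By the Schur--Zassenhaus Theorem,
\begin{equation}\label{eq:Split}
K/(K\cap\Phi(P))\cong U(K)\rtimes R
\end{equation}
for some $p'$-group $R$. Choose $x$ uniformly at random from
$P\setminus\Phi(P)$. Let $a_k$ be the number of subgroups of level $k$, and let
$u_k$ be the expected number of these that contain $x$. Then $u_0=0$, and
$u=\sum_k u_k$ is the expected value of $|[\langle x\rangle,G]|$.

A subgroup of level $k$ contains $x$ with probability at most
$(p^k-1)/(p^d-1)$, so
\begin{equation}\label{eq:Level}
a_k\geq\frac{p^d-1}{p^k-1}\,u_k\qquad(1\leq k\leq d).
\end{equation}
If $K$ has level $1$ and contains $x$, then the preimage $H$ of $R$ in
\eqref{eq:Split} has level $0$, and $K=\langle H,x\rangle$. Hence $a_0\geq u_1$.
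Adding these inequalities gives
\begin{equation}\label{eq:First}
|L(G)|\geq(p+2)u_1+(u-u_1).
\end{equation}
On the other hand, conditionally on $x\in K$, the image of $x$ is uniformly
distributed over the nonzero vectors of $U(K)$. We take expectations in
\eqref{eq:Count}, using Lemma~\ref{lem:Module} for levels at least $2$, and obtain
\begin{equation}\label{eq:Second}
|L(G)|\geq2u_1+(p+1)(u-u_1).
\end{equation}
The sum of $p-1$ times \eqref{eq:First} and $p+1$ times \eqref{eq:Second} is
$2p\,|L(G)|\geq p(p+3)u$. So some $x$ has $\delta(x)\leq2/(p+3)$. \qed

\subsection{Proof of Corollary~\ref{cor:Third}}

By Theorem~\ref{thm:Main}, we may assume that $G$ is nilpotent, that its
nontrivial Sylow subgroups of odd order have prime order, and that its Sylow
$2$-subgroup is either noncyclic or of order at most $2$. The lattice $L(G)$ is
then the product of the subgroup lattices of the Sylow subgroups, so densities
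may be computed inside these. Nonidentity elements have density $\frac12$ in
$\ZZ_p$ and $\frac25$ in $\ZZ_2^2$. It remains to treat a noncyclic $2$-group
$G=P$ of order at least $8$. We keep the notation of Section~\ref{sub:Main}.

If $d=2$, then $P$ is the only subgroup of level $2$. So $u=u_1+1$, and
\eqref{eq:First} reads $|L(P)|\geq4u-3$. This is at least $3u$ when $u\geq3$.
When $u<3$, some $x$ lies in at most two subgroups, while $|L(P)|\geq6$.

Let $d\geq3$. A subgroup $K$ of level $k+1$ containing $x$ has $2^k$ maximal
subgroups $H$ of level $k$ with $x\notin H$, coming from hyperplanes of $U(K)$.
Each of them determines $K=\langle H,x\rangle$, so $a_k\geq u_k+2^ku_{k+1}$. By
\eqref{eq:Level}, also $a_1\geq7u_1$ and $a_2\geq\frac73u_2$. Therefore
\begin{align*}
a_1&\geq\tfrac16\cdot7u_1+\tfrac56(u_1+2u_2)=2u_1+\tfrac53u_2,\\
a_2&\geq\tfrac12\cdot\tfrac73u_2+\tfrac12(u_2+4u_3)=\tfrac53u_2+2u_3.
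\end{align*}
Adding $a_0\geq u_1$ and $a_k\geq u_k+2u_{k+1}$ for $k\geq3$, we get
$|L(P)|\geq3u$. \qed

\section{Proof of Theorem~\ref{thm:Tech}}\label{sec:Tech}

\subsection{Reduction to a local inequality}

Recall that a $p$-subgroup of a group $D$ is subnormal if and only if it lies in
$O_p(D)$. We use the following result of Wielandt.

\begin{lem}[{Zipper Lemma \cite[Theorem 2.9]{Isaacs}}]
Suppose that $X\leq D$ is subnormal in every proper subgroup of $D$ that contains
it, but is not subnormal in $D$. Then $X$ lies in a unique maximal subgroup of $D$.
\end{lem}

Put $X=\langle x\rangle$. Choose $D\leq G$ minimal subject to $X\leq D$ and
$X\not\leq O_p(D)$, and let $B$ be the unique maximal subgroup of $D$ containing
$X$. As $X\leq O_p(B)$, the subgroup $B$ is not normal in $D$. So it is
self-normalizing, with conjugates $B=B_1,\dots,B_m$, where $m=|D:B|>1$. The
$p$-group $X$ normalizes only $B_1$ among these, whence $m\equiv1\pmod p$.

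Let $\cC$ be the set of $D$-conjugates of $X$. Each member of $\cC$ lies in
exactly one $B_i$. This divides $\cC$ into $m$ \emph{parts} of equal size, whose
stabilizers in $D$ are the $B_i$. Two members from different parts lie in no
common maximal subgroup, and so generate $D$.

For $H\leq G$, define
\[
t(H)=\frac{|\{Y\in\cC:Y\leq H\}|}{|\cC|},\qquad w(H)=1-(p+1)\,t(H).
\]
We call $w(H)$ the \emph{weight} of $H$. If $D\leq H$, then $w(H)=-p$. Otherwise
$H$ contains members of at most one part, so $t(H)\leq1/m$ and $w(H)\geq0$.
Conjugate subgroups have equally many overgroups, so
\[
\sum_{H\leq G}w(H)=|L(G)|-(p+1)\,|[X,G]|.
\]
We must show that this sum is nonnegative. For $K\geq D$, let
\[
\cS(K)=\{H<K:\langle H,D\rangle=K\}.
\]
The sets $\{K\}\cup\cS(K)$ partition $L(G)$, so Theorem~\ref{thm:Tech} follows
from:

\begin{prop}\label{prop:Local}
If $D\leq K\leq G$, then $\sum_{H\in\cS(K)}w(H)\geq p$.
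\end{prop}

\subsection{Proof of Proposition~\ref{prop:Local}}

Write $\cS=\cS(K)$, and suppose that its total weight is less than $p$. No member
of $\cS$ contains $D$, so all of the weights are nonnegative. The set $\cS$
contains every maximal subgroup of $K$ that does not contain $D$. The group $D$
acts on $\cS$ by conjugation, preserving $t$. Since $X\not\leq O_p(D)$, we have
$X\not\leq O_p(K)$. So by Lemma~\ref{lem:Nonnormal} there is a non-normal maximal
subgroup $M_0$ of $K$ in $\cS$.

\medskip
\noindent\textbf{Step 1.} \emph{We have $m=p+1$. Every $H\in\cS$ has $t(H)=0$ or
$t(H)=1/m$, and in the first case $H$ is normal in $K$.}

Fewer than $p$ members $H$ of $\cS$ have $t(H)=0$. Being generated by
$p$-elements, $D$ acts trivially on the set of these. So each is normal in
$\langle H,D\rangle=K$. In particular, $t(M_0)>0$.

Now let $H\in\cS$ have $t(H)>0$, and let $\cO$ be its $D$-orbit. The group
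$N_D(H)$ stabilizes the unique part that has members in $H$, so $m$ divides
$|\cO|$. By double counting, $e=|\cO|\,t(H)$ is the number of members of $\cO$
that contain $X$. The total weight of $\cO$ is
\[
|\cO|-(p+1)e\;\geq\;|\cO|\Bigl(1-\frac{p+1}{m}\Bigr)\;\geq\;m-p-1.
\]
Taking $H=M_0$ gives $m<2p+1$, and so $m=p+1$. Now for every such $H$, the weight
of $\cO$ is a multiple of $p+1$. It must be zero, which says that $t(H)=1/m$.

\medskip
\noindent\textbf{Step 2.} \emph{No $H\in\cS$ has $t(H)=0$.}

Otherwise let $N$ be minimal among such subgroups. Then $N$ is normal and $K=ND$.
Replacing $M_0$ by a $D$-conjugate, we may assume that $X\leq M_0$.

Suppose that $D\cap N\not\leq B$. Then $(D\cap N)X=D$, so $K=NX$ and
$M_0=(M_0\cap N)X$. Thus $M_0\cap N\in\cS$, and minimality gives $N\leq M_0$. But
then $K=NX\leq M_0$, which is absurd.

So $D\cap N$ lies in $B$, and hence in every $B_i$. Let $D^*$ be the primitive
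group of degree $p+1$ that $D$ induces on the $B_i$. The map $D\to D^*$ extends
to a homomorphism $K\to D^*$ that is trivial on $N$. Every member of $\cC$ maps
to a nontrivial $p$-group. Hence the preimage of any $p'$-subgroup of $D^*$ is a
member of $\cS$ with $t=0$. If $p=2$, then $D^*\cong S_3$ has two subgroups of
odd order, and their preimages already have total weight $2$. If $p$ is odd, then
$D^*$ has a subgroup of order $2$, which is normal by Step~1. This is impossible,
as nontrivial normal subgroups of a primitive group are transitive. Step~2 follows.

\medskip
Thus the members of $\cC$ lying in any $M\in\cS$ form exactly one part. Each such
member $Y$ lies in $\Phi(M)$. For if a maximal subgroup $H$ of $M$ did not
contain $Y$, then $\langle H,Y\rangle=M$, so $H\in\cS$ and $t(H)<1/m$. Since
$\Phi(M)$ is nilpotent, conjugating in $K$ gives:
\begin{itemize}
\item[$(*)$] \emph{If $M$ is maximal in $K$, and $g\in K$ has $D^g\not\leq M$,
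then the members of $\cC^g$ lying in $M$ form exactly one part of $\cC^g$. They
lie in $\Phi(M)$ and in $O_p(M)$.}
\end{itemize}
The remaining steps show that $(*)$ cannot hold.

\medskip
\noindent\textbf{Step 3.} \emph{Let $J\leq K$. Every Sylow $p$-subgroup of $J$
contains a part of $\cC^g$, for every $g\in K$ with $D^g\leq J$.}

We use induction on $|J|$. We may assume that $J$ contains some $D^h$ with
$h\in K$. Put $M=M_0^h$, so that $J\cap M<J$, and let $T$ be a Sylow $p$-subgroup
of $J\cap M$. Suppose that $D^g\leq J$. If $D^g\leq M$, then $T$ contains a part
of $\cC^g$ by induction. If not, then by $(*)$ a part of $\cC^g$ lies in
$J\cap O_p(M)$. This is a normal $p$-subgroup of $J\cap M$, so it lies in $T$.
Thus a Sylow $p$-subgroup of $J$ containing $T$ has the required property, and so
do its $J$-conjugates.

\medskip
Fix a Sylow $p$-subgroup $S$ of $K$, and let $W$ be generated by the
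$K$-conjugates of $X$ that lie in $S$.

\medskip
\noindent\textbf{Step 4.} \emph{Let $M$ be a maximal subgroup of $K$ with
$D\not\leq M$. Then $M$ contains no conjugate of $D$, and $M$ is conjugate to
$N_K(W)$. Moreover, $W\leq\Phi(N_K(W))$.}

Let $K$ act on the set $\Omega$ of cosets of $M$. We write $K_\alpha$ for point
stabilizers, and use bars for images in $\operatorname{Sym}(\Omega)$. For
$g\in K$, let $\Delta_g\neq\emptyset$ be the set of points moved by $D^g$. If
$\alpha\in\Delta_g$, then $D^g\cap K_\alpha$ lies in some $B_i^g$ by $(*)$. So
$D^g$ has an orbit of length divisible by $p+1$, and $\ol{D^g}$ is not a
$p$-group.

We claim that for every $Y\in\cC^g$,
\[
\Delta_g=\bigl\{\alpha\in\Omega:\ol Y\text{ moves }\alpha,\text{ or }
\ol Y\leq O_p(\ol{K_\alpha})\bigr\}.
\]
The left side lies in the right by $(*)$. Conversely, suppose that $D^g$ fixes
$\alpha$. Then so does $Y$. If we had $\ol Y\leq O_p(\ol{K_\alpha})$, then
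$\ol{D^g}$ would be a $p$-group, since it is generated by its conjugates of
$\ol Y$. This proves the claim.

It follows that the centralizer of $\ol Y$ in $\ol K$ stabilizes $\Delta_g$. By
Step~3, for every $g$ we can choose $Y\in\cC^g$ with $Y\leq S$. Hence the
nontrivial group $Z(\ol S)$ stabilizes all of the sets $\Delta_g$. The primitive
group $\ol K$ permutes these sets, and we have shown that the kernel of this
action is nontrivial. The kernel is therefore transitive on $\Omega$, so
$\Delta_g=\Omega$ for all $g$. That is, $M$ contains no conjugate of $D$.

Replace $M$ by a conjugate so that $O_p(M)\leq S$. For each $g$, the members of
$\cC^g$ in $M$ form one part, which lies in $\Phi(M)$ and in $S$. No other member
of $\cC^g$ lies in $S$, because $D^g$ is not a $p$-group. So $M$ and $S$ contain
the same conjugates of $X$. Thus $W$ is normal in $M$ and $W\leq\Phi(M)$. Since
$X\not\leq O_p(K)$, the subgroup $W$ is not normal in $K$, and so $M=N_K(W)$.

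\medskip
\noindent\textbf{Step 5.} \emph{The final contradiction.}

Take $M=N_K(W)$, and keep the notation of Step~4. Let $A$ be the normal closure
of $D$ in $K$, and let $V$ be a minimal normal subgroup of $\ol K$ inside
$\ol A$. By Step~4, every maximal subgroup of $K$ that does not contain $A$ is
conjugate to $M$.

Let $q$ be a prime dividing $|\Omega|$. As $S\leq M$, we have $q\neq p$. Since
$V$ is transitive, it has a Sylow $q$-subgroup $Q\neq1$. If $Q$ were not normal
in $\ol K$, then by the Frattini argument a maximal subgroup containing its
normalizer would supplement $V$ and have index prime to $q$. But such a subgroup
is conjugate to $\ol M$, which has index $|\Omega|$. So $V=Q$ is elementary
abelian. We may identify $\Omega$ with $V$, and $\ol M$ with a subgroup of
$GL(V)$. By Step~4,
\begin{equation}\label{eq:Frattini}
\ol W\leq\Phi(\ol M).
\end{equation}

Let $Y\leq M$ be a conjugate of $X$, say $Y\in\cC^g$. By $(*)$ and Step~4, each
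point of $\Omega$ is fixed by exactly $1/(p+1)$ of the members of $\cC^g$. These
members are conjugate, so $Y$ fixes exactly $1/(p+1)$ of the points. By coprime
action $V=C_V(Y)\oplus V_Y$, where $V_Y=[V,Y]$ has order $p+1$.

If $p=2$, then $q=3$ and a generator of $\ol Y$ has determinant $-1$. So $\ol Y$
is not contained in the index $2$ subgroup $\ol M\cap SL(V)$, contrary to
\eqref{eq:Frattini}.

If $p$ is odd, then $q=2$ and $p+1=2^a$ for some $a$. The $p$-group $Y$ permutes
the $p$ nonzero vectors of $V_Y$ transitively. Let $Z\leq M$ be another conjugate
of $X$. The $p$-group $\langle\ol Y,\ol Z\rangle\leq\ol W$ acts faithfully on
$V_Y+V_Z$, which has dimension at most $2a$. Now $2$ has order $a$ modulo $p$,
and $2^{2a}-1=p(p+2)$, so a Sylow $p$-subgroup of $GL_{2a}(2)$ has order $p^2$.
Hence $\ol Y$ and $\ol Z$ commute. It follows that $V_Y\cap V_Z$ is $Y$-invariant
and contains $[V_Y,Z]$. So either $V_Z=V_Y$, or $Z$ centralizes $V_Y$.

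Let $V_1,\dots,V_r$ be the distinct subspaces of the form $V_Y$. They are
permuted by $\ol M$, which therefore acts on the set
\[
\Gamma=\{v_1+\dots+v_r:0\neq v_i\in V_i\text{ for all }i\}.
\]
We have $|\Gamma|>1$, and by the last paragraph $\ol W$ is transitive on
$\Gamma$. So $\ol W$ has a proper supplement in $\ol M$, namely the stabilizer of
a point of $\Gamma$. This contradicts \eqref{eq:Frattini}, and completes the
proofs of Proposition~\ref{prop:Local} and Theorem~\ref{thm:Tech}. \qed

\subsection{Generalizations}

Both \eqref{eq:Local} and Proposition~\ref{prop:Local} compare a subgroup $K$
only with subgroups of $K$. So the same bounds hold if we count only the abelian
subgroups, say, or only the solvable ones.

\begin{prop}
Let $\cF$ be a nonempty family of subgroups of $G$ that is closed under
conjugation and under taking subgroups. Then Theorems~\ref{thm:Tech}
and~\ref{thm:Average} remain true when $\delta(x)$ is replaced by the proportion
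of members of $\cF$ that contain $x$.
\end{prop}

\begin{proof}
For Theorem~\ref{thm:Tech}, the only negative terms of $\sum_{H\in\cF}w(H)$ come
from members $K\geq D$, and for these $\cS(K)\subseteq\cF$. For
Theorem~\ref{thm:Average}, replace \eqref{eq:Count} by the inequality
$|\cF|\geq\sum_{x\in K\in\cF}(1+s(K,x))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Example}}\label{sec:Example}

We build the group by three split extensions, each of which makes a chosen kind
of subgroup outnumber all others. If a group $\Gamma$ acts on an abelian group
$U$, then the number of subgroups of $U\rtimes\Gamma$ with a given image
$K\leq\Gamma$ is
\begin{equation}\label{eq:Cocycles}
\sum_{W}|Z^1(K,U/W)|,
\end{equation}
where $W$ runs over the $K$-invariant subgroups of $U$. The subgroup corresponding
to $W$ and a cocycle $c$ meets $U$ in $W$, and contains $x\in K$ if and only if
$c(x)=0$.

For a prime power $f$, put $g_{f,j}(z)=\sum_i\binom{j}{i}_{\!f}z^i$, with Gaussian
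binomial coefficients. For fixed $i$, the ratio
$\binom{j}{i+1}_{\!f}\big/\binom{j}{i}_{\!f}$ tends to infinity with $j$. Thus the
terms of bounded degree are negligible, and for fixed $z'>z\geq1$ we have
\begin{equation}\label{eq:Limits}
\frac{g_{f,j}(z')}{g_{f,j}(z)}\to\infty
\quad\text{and}\quad
\frac{g_{f,j+1}(z)}{g_{f,j}(z)}\to\infty
\qquad\text{as }j\to\infty.
\end{equation}
The second limit follows from the first, since
$\binom{j+1}{i}_{\!f}\geq f^i\binom{j}{i}_{\!f}$.

\subsection{The ingredients}

Let $p\geq5$ be prime, let $R=PGL_2(p)$, and let $\ell$ be a prime not dividing
$|R|$. Let $A$ be cyclic of order $(p-1)\ell$, and let $a_0\in A$ have order
$\ell$. Let $\FF$ be the field generated over $\FF_p$ by the $\ell$th roots of
unity, and put $f=|\FF|$. Fix a surjective character $\chi\colon A\to\FF_p^\times$
and a character $\psi\colon A\to\FF^\times$ of order $\ell$.

Put $n=p-3$, and let $V$ be the space of binary forms of degree $n$ over $\FF$.
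The natural action of $GL_2(p)$, twisted by $\det^{-n/2}$, makes $V$ an
irreducible $\FF R$-module. Letting $A$ act by $\psi$, we obtain an irreducible
$\FF_p[R\times A]$-module.

The group $R$ has $p+1$ subgroups $N$ of order $p$. They correspond to the nonzero
linear forms over $\FF_p$ up to scalars, and $[V,N]$ is the hyperplane of
multiples of the corresponding linear form. Let $x\in V$ be a product of $n$
pairwise non-proportional linear forms over $\FF_p$. Then $x$ has order $p$, and
$x\in[V,N]$ for exactly $p-3$ of the subgroups $N$.

We have $N_R(N)=N\rtimes T$, where $T$ is cyclic of order $p-1$ and acts
faithfully on $N$. In suitable coordinates $T$ is diagonal, and since $n<p-1$ it
acts on the $n+1$ monomials by distinct characters. Put
\[
E_N=\{(r,a)\in N_R(N)\times A: r\text{ acts on }N\text{ as the scalar }\chi(a)\}.
\]
We call these $p+1$ subgroups of $R\times A$ \emph{special}. They are conjugate
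under $R$. So $E_N/N\cong A$ acts on $V/[V,N]$ by a character
$\lambda\colon A\to\FF^\times$ that does not depend on $N$. The character
$\lambda$ is not a composition factor of the $\FF E_N$-module $[V,N]$, and
$\lambda(a_0)=\psi(a_0)$. We write $\FF(\lambda)$ and $\FF_p(\chi)$ for the
one-dimensional modules on which $A$ acts by these characters and $R$ acts
trivially.

\begin{lem}\label{lem:Special}
Let $E\leq R\times A$ project onto $A$. Then $|Z^1(E,\FF_p(\chi))|$ is $p^2$ if
$E$ is special, and $p$ otherwise.
\end{lem}

\begin{proof}
There are $p$ coboundaries. Since $p\nmid|A|$, the group $H^1(E,\FF_p(\chi))$ is
isomorphic to the group of $E$-equivariant homomorphisms $E\cap R\to\FF_p(\chi)$.
A subgroup of $R$ of order divisible by $p$ either contains $PSL_2(p)$ or lies in
some $N_R(N)$. So it has a quotient of order $p$ only if it equals some $N$. A
nonzero homomorphism $N\to\FF_p(\chi)$ is equivariant exactly when $E=E_N$.
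\end{proof}

\subsection{The three extensions}

Fix any $\rho<(p-3)/(p+1)$. As $p$ is arbitrary, it suffices to construct a group
with trivial Frattini subgroup in which $\delta(x)>\rho$.

First let $U=V\oplus\FF(\lambda)^j$ and $G_1=U\rtimes(R\times A)$. We count the
subgroups with image $E_N$. The central element $(1,a_0)$ of $E_N$ acts on $U$ as
the scalar $\psi(a_0)$. Hence each invariant subgroup $W\leq U$ is an
$\FF$-subspace, and $|Z^1(E_N,U/W)|=|U/W|$. Those $W$ that contain $[V,N]$
contribute $g_{f,j+1}(f)$ to \eqref{eq:Cocycles}. If the projection of $W$ to $V$
does not lie in $[V,N]$, then it is all of $V$, because $N$ is a $p$-group. In
that case $W\geq[W,N]=[V,N]$. So every remaining $W$ lies in
$[V,N]\oplus\FF(\lambda)^j$. It is the sum of its intersections with the two
summands, as they have no common composition factor. The remaining $W$ therefore
contribute at most $c\,g_{f,j}(f)$, with $c$ independent of $j$.

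By \eqref{eq:Limits}, the proportion of subgroups with image $E_N$ that contain
$[V,N]$ tends to $1$. We fix $j\geq1$ so that, among the subgroups of $G_1$ with
special image, the proportion containing $x$ exceeds $\rho$.

Next let $G_2=\FF_p(\chi)^k\rtimes G_1$. Suppose that $K\leq G_1$ maps onto $A$.
Since $\ell\nmid|R|$, some element of $K$ maps to $(1,a_0)\in R\times A$. This
element acts trivially on $\FF_p(\chi)$ and fixes no nonzero vector of $U$. So
every cocycle $K\to\FF_p(\chi)$ vanishes on $K\cap U$, and thus factors through
the image of $K$ in $R\times A$. By \eqref{eq:Cocycles} and
Lemma~\ref{lem:Special}, the number of subgroups of $G_2$ with image $K$ is
$g_{p,k}(p^2)$ if $K$ has special image, and $g_{p,k}(p)$ otherwise. All of them
contain $x$ if $K$ does. By \eqref{eq:Limits}, we can fix $k\geq1$ so that, among
the subgroups of $G_2$ that map onto $A$, the proportion containing $x$ exceeds
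$\rho$.

Finally, for each prime $s$ dividing $|A|$, choose a prime $r_s\equiv1\pmod s$.
We take the $r_s$ distinct and coprime to $|G_2|$. Let $G_2$ act on $\ZZ_{r_s}$
through a faithful action of the quotient of $A$ of order $s$, and put
\[
G=\Bigl(\prod_s\ZZ_{r_s}\Bigr)\rtimes G_2.
\]
By \eqref{eq:Cocycles}, the number of subgroups of $G$ with image $K\leq G_2$ is
$\prod_sc_s$, where $c_s=r_s+1$ if $K$ acts nontrivially on $\ZZ_{r_s}$, and
$c_s=2$ otherwise. All of them contain $x$ if $K$ does, since $x$ centralizes
each $\ZZ_{r_s}$ and has order prime to $r_s$. Now $K$ acts nontrivially on every
factor exactly when it maps onto $A$. So as all the $r_s$ tend to infinity, the
image of a uniformly random subgroup of $G$ tends to the uniform distribution on
the subgroups of $G_2$ that map onto $A$. Hence $\delta(x)>\rho$ when the $r_s$
are large.

The group $G$ is the semidirect product of a direct sum of irreducible modules
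with $R\times A$, which acts faithfully on that sum. Omitting any one summand
gives a maximal subgroup, so $\Phi(G)\leq R\times A$. Being normal, $\Phi(G)$ then
centralizes all of the summands, and so $\Phi(G)=1$. \qed

\begin{thebibliography}{99}

\bibitem{AWZ}
A.~Abdollahi, R.~Woodroofe, and G.~Zaimi, \emph{Frankl's Conjecture for subgroup
lattices}, Electron. J. Combin. \textbf{24} (2017), no.~3, Paper 3.25,
arXiv:1606.00011.

\bibitem{BS}
H.~Bruhn and O.~Schaudt, \emph{The journey of the union-closed sets conjecture},
Graphs Combin. \textbf{31} (2015), 2043--2074.

\bibitem{CS}
S.~Costa and A.~Sadhu, \emph{Beyond Liu's $0.382709$ threshold for the
union-closed sets conjecture}, arXiv:2610.02295.

\bibitem{Gaschutz}
W.~Gasch\"utz, \emph{\"Uber die $\Phi$-Untergruppe endlicher Gruppen}, Math. Z.
\textbf{58} (1953), 160--170.

\bibitem{Gheri}
P.~Gheri, \emph{Subnormalizers and the degree of nilpotence in finite groups},
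Proc. Amer. Math. Soc., doi:10.1090/proc/15080, arXiv:2001.08128.

\bibitem{Gilmer}
J.~Gilmer, \emph{A constant lower bound for the union-closed sets conjecture},
arXiv:2211.09055.

\bibitem{Isaacs}
I.~M. Isaacs, \emph{Finite group theory}, Graduate Studies in Mathematics,
vol.~92, American Mathematical Society, Providence, RI, 2008.

\bibitem{Jiang}
Y.~Jiang, \emph{Entropy bounds and global couplings for union-closed families},
arXiv:2609.08291.

\bibitem{King}
C.~S.~H. King, \emph{Generation of finite simple groups by an involution and an
element of prime order}, J. Algebra \textbf{478} (2017), 153--173.

\bibitem{Poonen}
B.~Poonen, \emph{Union-closed families}, J. Combin. Theory Ser. A \textbf{59}
(1992), 253--268.

\bibitem{Reinhold}
J.~Reinhold, \emph{Frankl's conjecture is true for lower semimodular lattices},
Graphs Combin. \textbf{16} (2000), 115--116.

\end{thebibliography}

\end{document}
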